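\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\bc}{\mathbf c}

\title[Compressible Euler equations]
{The time asymptotic expansion determines the solution of the compressible Euler equations with damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hsiao and Liu showed in 1992 that solutions of the 1-d compressible Euler equations with damping approach a diffusion wave of the porous medium equation, and Huang and Wu refined this wave by a time asymptotic expansion. We prove that the expansion, carried to all orders, determines the solution itself. For any smooth pressure with $P'<0$ and any end states of the volume, a global $C^1$ solution with localized data and decaying gradient has a complete expansion generated by one sequence of real numbers. Two solutions with the same sequence have the same initial volume and the same initial velocity. No smallness or analyticity is assumed. Consequently, the difference of two distinct solutions decays exactly like one eigenmode, and the large time behavior of a single particle determines the whole flow. The proof combines a Carleman estimate with a division argument for the Laplace transform.
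\end{abstract}

\maketitle

\section{Introduction}

This paper studies one-dimensional gas flow with friction, written in Lagrangian coordinates as
\begin{equation}\label{euler}
\begin{cases}
v_t-u_x=0,\\
u_t+P(v)_x=-u,
\end{cases}
\end{equation}
with data
\begin{equation}\label{data}
(v,u)(x,0)=(v_0,u_0)(x)\to(v_\pm,0)\quad\text{as } x\to\pm\infty .
\end{equation}
Here $v>0$ is the specific volume and $u$ is the velocity. The pressure $P\in C^\infty(0,\infty)$ satisfies $P'<0$. The constants $v_\pm>0$ are arbitrary and may be equal.

Dropping $u_t$ turns \eqref{euler} into Darcy's law and the porous medium equation,
\begin{equation}\label{pme}
\bar u=-P(\bar v)_x,\qquad \bar v_t=-P(\bar v)_{xx}.
\end{equation}
The diffusion wave is the monotone self-similar solution $\bar v(\xi)$, $\xi=x/\sqrt t$, of \eqref{pme}. It exists for all $v_\pm$, see \cite{DP}, and solves
\begin{equation}\label{ode}
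(\bar a\bar v')'+\tfrac12\xi\bar v'=0,\qquad \bar v(\pm\infty)=v_\pm,\qquad \bar a:=-P'(\bar v).
\end{equation}
Hsiao and Liu \cite{HL} proved that small smooth solutions converge to a translate of this wave. Nishihara \cite{Ni} and Nishihara, Wang and Yang \cite{NWY} sharpened the rate, the latter to $t^{-1}$ for $v$ in $L^\infty$. Zhao \cite{Zh} treated strong waves and Mei \cite{Me} proposed a more accurate profile. For recent convergence results, including weak solutions and rough damping coefficients, see \cite{ES,FS}. Geng, Huang, Jin and Wu \cite{GHJW} introduced an expansion around the diffusion wave for time-dependent damping. Huang and Wu \cite{HW} then derived the first correction $t^{-1}v_1(\xi)$ for \eqref{euler} and estimated the remainder for weak waves and small data. Expansions for scalar damped wave equations are given in \cite{GR,KaT}.

The purpose of such an expansion is to characterize a solution at large times, so one wants to know how much of the solution it captures. One would expect it to miss a great deal. System \eqref{euler} has two initial functions and \eqref{pme} has one. Moreover, the damping makes all short waves decay exponentially, and a series in powers of $t$ does not see exponentially small terms. We show that for localized data the expansion nevertheless misses nothing.

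We call a $C^1$ solution of \eqref{euler}--\eqref{data} on $\R\times[0,\infty)$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(H1)] For every $m>0$, $|v_0(x)-v_\pm|+|u_0(x)|\le C_me^{-m|x|}$ for $\pm x\ge0$.
\item[(H2)] The values of $v$ lie in a compact subset of $(0,\infty)$, the gradient $(v_x,u_x)$ is bounded, and $\|(v_x,u_x)(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{itemize}
Condition (H1) allows compactly supported and Gaussian perturbations. Neither condition restricts the size of the solution. For every $P$ and $v_\pm$ there is an infinite-dimensional family of regular solutions, see Lemma \ref{exist}.

It is convenient to expand the particle position
\begin{equation}\label{X}
X(x,t)=v_-x+\int_{-\infty}^x(v(y,t)-v_-)\,dy,\qquad X_x=v,\quad X_t=u .
\end{equation}
The position associated with the diffusion wave is $\sqrt t\,\Theta(\xi)$, where $\Theta=\xi\bar v+2\bar a\bar v'$. Set
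\begin{equation}\label{L}
\cL f=-(\bar af')'-\tfrac12\xi f',\qquad \omega(\xi)=\exp\int_0^\xi\frac{\eta\,d\eta}{2\bar a(\eta)} .
\end{equation}
The operator $\cL$ is self-adjoint in $L^2(\omega\,d\xi)$. It has simple eigenvalues $\frac12=\lambda_1<\lambda_2<\cdots\to\infty$ and orthonormal eigenfunctions $\phi_n$. We also put $\lambda_0=0$ and let $\phi_0$ be the solution of $\cL\phi_0=0$ with $\phi_0(-\infty)=0$, $\phi_0(+\infty)=1$. Let $\Lambda$ be the set of finite sums of the $\lambda_n$, repetitions being allowed. To each real sequence $\bc=(c_0,c_1,\dots)$ we associate in section \ref{sec2} the partial sums
\begin{equation}\label{XM}
X_M^{\bc}(x,t)=\sqrt t\,\Theta(\xi)+\sum_{\mu\in\Lambda,\ \mu\le M}t^{-\mu}Z_\mu(\xi,\log t),\qquad M\ge0 .
\end{equation}
The $Z_\mu$ are polynomials in $\log t$ found by solving linear ODEs, and $c_n$ is the free coefficient of $\phi_n$ in $Z_{\lambda_n}$. When $c_0=0$, the function $\partial_\xi Z_{1/2}$ solves the equation for the correction $v_1$ of \cite{HW}.

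\begin{theorem}\label{main}
Let $P$ and $v_\pm$ be as above.
\begin{itemize}
\item[(i)] Each regular solution has a unique sequence $\bc$ such that, for all $M\ge0$,
\begin{equation}\label{expansion}
\|\partial_t^l\partial_x^k(X-X_M^{\bc})(t)\|_{L^\infty}=o(t^{-M-l-\frac k2}),\qquad l\le1,\quad l+k\le2 .
\end{equation}
\item[(ii)] Two regular solutions with the same sequence $\bc$ coincide on $\R\times[0,\infty)$. In particular, $\bc$ determines both $v_0$ and $u_0$.
\end{itemize}
\end{theorem}

Part (i) defines the coefficients, and part (ii) is the main result. It gives the exact rate at which any two flows approach each other.

\begin{corollary}\label{cor}
Let $(v^1,u^1)$ and $(v^2,u^2)$ be distinct regular solutions with the same end states. There are $n\ge0$ and $d\ne0$ such that, uniformly in $x$,
\begin{equation}\label{mode}
v^1-v^2=d\,t^{-\lambda_n-\frac12}\big(\phi_n'(\xi)+o(1)\big),\qquad
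u^1-u^2=d\,t^{-\lambda_n-1}\big((\bar a\phi_n')'(\xi)+o(1)\big).
\end{equation}
Moreover, for every particle $x_0$ there are $c,C>0$ such that, for large $t$,
\begin{equation}\label{particle}
|(v^1-v^2)(x_0,t)|+|(u^1-u^2)(x_0,t)|\ge c\,t^{-C}.
\end{equation}
\end{corollary}

Thus the volume and velocity of one particle, known only up to errors smaller than every power of $t$, determine the entire flow. No finite part of $\bc$ would suffice in (ii). Also, (H1) follows from decay like $e^{-|x|^\theta}$ with $\theta>1$, while (ii) is false in general for every $\theta<1$. Both facts are shown in Remarks \ref{finite} and \ref{sharp}. We do not treat the borderline case $\theta=1$, or solutions with shocks, for which even backward uniqueness is not to be expected.

The closest precedent we know for Theorem \ref{main} is the work of Foias and Saut \cite{FoS}. They expanded decaying solutions of the Navier--Stokes equations on bounded or periodic domains and proved that the map to the resonant coefficients is one-to-one. Our parametrization by $\bc$ follows their idea. In their parabolic setting every mode appears in the expansion. For \eqref{euler} there is an infinite-dimensional space of damped waves which do not appear in it, and one has to show that localized data cannot excite these waves alone.

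We now explain the method. The mechanism is visible for $W_{tt}+W_t=W_{xx}$, where
\[
\hat W(k,t)=A_+(k)e^{\sigma_+(k)t}+A_-(k)e^{\sigma_-(k)t},\qquad \sigma_\pm=-\tfrac12\pm\sqrt{\tfrac14-k^2}.
\]
The expansion records only the Taylor series of $A_+$ at $k=0$. For localized data $A_+$ is analytic, and continuation around the branch point $k=\frac12$ turns it into $A_-$. In the nonlinear problem, the difference $W$ of two positions solves
\begin{equation}\label{Weq}
LW:=W_{tt}+W_t-(aW_x)_x=0 .
\end{equation}
The coefficient $a$ is only $C^1$, and it changes by a large amount across $|x|\lesssim\sqrt t$, so this computation is not available. We argue in three steps.

First, a Carleman estimate in a narrow cone $|x|\le\sigma t$ shows that if $W$ decays faster than every power of $t$, then $\nabla W$ decays exponentially. The weight is a convexified Gaussian weight of the kind used in parabolic unique continuation \cite{Po,EF,KoT}, but the term $W_{tt}$ has to be kept in the principal part. Second, outside the cone $a$ is constant up to exponentially small terms. There we take the Laplace transform in both variables, continue an identity along the complex characteristic curve, and divide by the symbol. This device comes from Rellich type theorems for constant coefficients \cite{Li,Ho}. We iterate it on growing tube domains and obtain decay faster than every exponential. Third, we carry this decay into the cone by treating $x$ as the evolution variable, and then solve backward to $t=0$.

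Section \ref{sec2} constructs the expansion. Section \ref{sec3} reduces the system to a wave equation for the remainder and proves part (i) of Theorem \ref{main}. Section \ref{sec4} proves part (ii) and the corollary.

\medskip
\noindent{\bf Notations.} Positive constants $c,C$ may depend on the solutions under consideration. We write $\nabla=(\partial_x,\partial_t)$, $\xi=x/\sqrt t$ and $\tau=\log t$. The derivative $\partial_\tau$ is taken at fixed $\xi$, and
\[
Y=t\partial_t=\partial_\tau-\tfrac12\xi\partial_\xi .
\]
The inner product and norm of $L^2(\omega\,d\xi)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\omega$. The space $\cH^s$ has the norm $\|f\|_s^2=\sum_{n\ge1}\lambda_n^s\langle f,\phi_n\rangle^2$. Finally, $\cG$ is the space of $f$ such that $\omega^{1/2}f$ is a Schwartz function, with the induced topology.

\section{The time asymptotic expansion}\label{sec2}

We begin with the properties of $\bar v$ and $\cL$ that will be needed.

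\begin{lemma}\label{spec}
\textup{(a)} Every derivative of $\bar v$ or $\phi_0$ of positive order is $O((1+|\xi|)^C/\omega)$ and belongs to $\cG$. The space $\cG$ is stable under products, differentiation, and multiplication by $\xi$ or by a smooth function of $\bar v$.

\textup{(b)} The spectrum of $\cL$ is as described in the introduction, and $\phi_n\in\cG$ for $n\ge1$. If $f\in\cH^0$ and $(\cL-\mu)f\in\cG$ for some $\mu\in\R$, then $f\in\cG$.

\textup{(c)} One has $\|f\|_1^2=\int\bar a f'^2\omega\,d\xi$. The maps $\partial_\xi:\cH^0\to\cH^{-1}$ and $\partial_\xi\bar a\partial_\xi:\cH^0\to\cH^{-2}$ are bounded.
\end{lemma}

\begin{proof}
By \eqref{ode} and \eqref{L}, $\bar v'$ and $\phi_0'$ are multiples of $1/(\bar a\omega)$. Since $\bar a$ lies between positive constants, (a) follows by induction. Next, $\cL=-\omega^{-1}\partial_\xi\,\omega\bar a\,\partial_\xi$ and
\[
H:=\omega^{1/2}\cL\,\omega^{-1/2}=-\partial_\xi\bar a\partial_\xi+\frac{\xi^2}{16\bar a}+\frac14 .
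\]
Testing $Hg$ against $g$ and $\xi^2g$, with $g=\omega^{1/2}f$, gives
\begin{equation}\label{osc}
\|f'\|_\omega+\|\xi f\|_\omega\le C\|\cL^{1/2}f\|_\omega,\qquad
\|\xi f'\|_\omega+\|\xi^2f\|_\omega\le C\|\cL f\|_\omega .
\end{equation}
Hence the resolvent is compact. Suppose that $g\in L^2$ and $(H-\mu)g$ is a Schwartz function. Testing against $g$ times truncated powers of $|\xi|$, and then differentiating the equation, shows that $g$ is a Schwartz function. In particular two eigenfunctions with the same eigenvalue have zero Wronskian. The positive function $1/\omega$ is an eigenfunction with eigenvalue $\frac12$, so it is the first one. This proves (b). The adjoint of $\partial_\xi$ in $\cH^0$ is $-\partial_\xi-\xi/(2\bar a)$, and $\partial_\xi\bar a\partial_\xi=-\cL-\frac12\xi\partial_\xi$. Thus (c) follows from \eqref{osc} by duality.
\end{proof}

In terms of the position, \eqref{euler} reads
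\[
\cN[X]:=X_{tt}+X_t+P(X_x)_x=0 .
\]
From \eqref{ode} we have $\Theta'=\bar v$ and $\partial_t(\sqrt t\,\Theta)=t^{-1/2}\bar a\bar v'=\bar u$. Therefore
\begin{align}\label{formal}
t\,\cN[\sqrt t\,\Theta+Z]={}&(\partial_\tau+\cL)Z-\tfrac12t^{-\frac12}(\xi\bar a\bar v')'+t^{-1}(Y^2-Y)Z\notag\\
&+t^{\frac12}\partial_\xi\big\{P(\bar v+t^{-\frac12}Z_\xi)-P(\bar v)-t^{-\frac12}P'(\bar v)Z_\xi\big\}.
\end{align}
The set $\Lambda$ is locally finite and is stable under addition of $\frac12$. Let $\cG[\tau]$ denote the polynomials in $\tau$ with coefficients in $\cG$.

\begin{lemma}\label{constr}
For every $\bc$ there is a unique formal series $Z=\sum_{\mu\in\Lambda}t^{-\mu}Z_\mu$ which annihilates \eqref{formal} and satisfies
\[
Z_0=c_0\phi_0,\qquad Z_\mu\in\cG[\tau]\quad(\mu>0),\qquad \langle Z_{\lambda_n}(\cdot,0),\phi_n\rangle=c_n\quad(n\ge1).
\]
Each $Z_\mu$ depends polynomially on the $c_n$ with $\lambda_n\le\mu$. Replacing $c_n$ by $c_n+d$ adds $d\phi_n$ to $Z_{\lambda_n}$ and changes no other $Z_\mu$ with $\mu<\lambda_n+\frac12$. For large $t$, the function $t^{M+1}\cN[X_M^{\bc}]$ is bounded in $\cG$, and
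\begin{equation}\label{res0}
|\cN[X_0^{\bc}]|\le Ct^{-\frac32}(1+|\xi|)^C/\omega .
\end{equation}
\end{lemma}

\begin{proof}
Insert the series in \eqref{formal} and expand $P$ by Taylor's formula. The coefficient of $t^{-\mu}$, $\mu>0$, gives
\[
(\partial_\tau+\cL-\mu)Z_\mu=F_\mu .
\]
Here $F_\mu$ involves only those $Z_\nu$ with $\nu\le\mu-\frac12$, and $F_\mu\in\cG[\tau]$ by Lemma \ref{spec}(a). If $\mu$ is not an eigenvalue, we solve uniquely for the coefficients of $Z_\mu$, starting with the highest power of $\tau$. If $\mu=\lambda_n$, we do the same on the orthogonal complement of $\phi_n$, and integrate in $\tau$ in the direction of $\phi_n$. The constant of integration is $c_n$.

For the partial sum $X_M^{\bc}$, all terms of order $t^{-\mu}$ with $\mu\le M$ cancel in \eqref{formal}. What remains is a finite sum of terms in $t^{-\mu}\cG[\tau]$ with $\mu>M$, and a Taylor remainder of arbitrarily high order. Estimate \eqref{res0} follows from \eqref{formal} and Lemma \ref{spec}(a).
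\end{proof}

\section{Reduced system}\label{sec3}

Fix a regular solution. Choose a compact interval in $(0,\infty)$ whose interior contains the closure of the range of $v$. Choose $b_0>0$ and $b_1\ge1$ such that the sound speed $b(v)=\sqrt{-P'(v)}$ lies in $[b_0,b_1]$ on this interval. The equation $u_t+u=-P(v)_x$ shows that $u$ and $u_t$ are bounded. The Riemann invariants satisfy
\begin{equation}\label{riem}
D_\pm\Big(u\mp\int^vb\Big)=-u,\qquad D_\pm=\partial_t\pm b(v)\partial_x .
\end{equation}
By (H1) and Gronwall's inequality on backward characteristic triangles,
\begin{equation}\label{outer}
|v-v_\pm|+|u|\le C_me^{t-m(|x|-b_1t)}\qquad\text{for }\pm x\ge b_1t\text{ and all }m\ge0 .
\end{equation}
So $X$ is well defined, of class $C^2$, and has bounded second derivatives. The limit $c_0=\lim_{x\to+\infty}(X-v_+x)$ is independent of $t$. This is the first coefficient.

To use Gaussian weights we remove the far tails. Put $X_\infty=v_-x$ for $x<0$ and $X_\infty=v_+x+c_0$ for $x>0$, and set
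\[
\tilde X=\chi(x/t)X+(1-\chi(x/t))X_\infty .
\]
Here $\chi$ is smooth, equals $1$ on $[-2b_1,2b_1]$, and is supported in $[-3b_1,3b_1]$. By \eqref{outer}, the functions $\tilde X-X$, $\nabla(\tilde X-X)$ and $\cN[\tilde X]$ are $O(e^{-mt})$ for every $m$, uniformly in $x$. The last one vanishes for $|x|\ge3b_1t$, so it is also $O(e^{-mt})$ in all the weighted norms used below.

Let $X^*=X_M^{\bc}$, where $c_1,c_2,\dots$ are arbitrary for the moment, and let $(v^*,u^*)=\nabla X^*$. The remainder $V=\tilde X-X^*$ solves
\begin{equation}\label{Veq}
V_{tt}+V_t-(aV_x)_x=F:=\cN[\tilde X]-\cN[X^*],\qquad a=-\int_0^1P'(v^*+sV_x)\,ds .
\end{equation}
We use the weights $\rho=\omega(x/\sqrt t)^\theta$, in the manner of \cite{TY}. Here $\theta\in\{0,1,\frac32\}$, and $\theta=\frac32$ is used only when $M=0$. Write $\|f\|_\rho^2=\int\rho f^2dx$ and
\[
\Pi=\int_0^{V_x}\big(P(v^*)-P(v^*+s)\big)ds,\quad
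E=\int\rho\big(\tfrac12V_t^2+\Pi\big)dx,\quad
J=\int\rho\big(\tfrac12V^2+VV_t\big)dx+16E .
\]
Then $E$ is comparable to $\|\nabla V\|_\rho^2$, and $J$ is comparable to $\|V\|_\rho^2+E$.

\begin{lemma}\label{energy}
If $\theta>0$, assume that $\|V_x(t)\|_{L^\infty}\to0$. For large $t$,
\begin{gather}
J'+cE\le C\|F\|_\rho J^{\frac12},\label{en1}\\
tE(t)\le CJ(t/2)+Ct^2\sup_{[t/2,t]}\|F\|_\rho^2 .\label{en2}
\end{gather}
For $\theta=0$, the constants and the starting time depend only on $X^*$ and on the interval containing the values of $v$.
\end{lemma}

\begin{proof}
Put $\ell=-\rho_t/\rho=\theta\xi^2/(4\bar at)$, so that $(\rho_x/\rho)^2=\theta\ell/\bar a$. Since $|v^*_t|\le C/t$, we have $\Pi_t=aV_xV_{xt}+O(t^{-1})V_x^2$. Multiplying \eqref{Veq} by $\rho V_t$ and by $\rho V$ gives
\begin{align*}
E'+\int\rho\big(V_t^2+\tfrac12\ell V_t^2+\ell\Pi\big)&=\int\big(\rho FV_t-\rho_xaV_xV_t\big)+O(E/t),\\
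(J-16E)'+\int\rho\big(aV_x^2+\tfrac12\ell V^2\big)&=\int\rho\big(V_t^2-\ell VV_t+FV\big)-\int\rho_xaV_xV .
\end{align*}
As $\theta\le\frac32$, Young's inequality yields
\[
\frac{|\rho_xaV_xV_t|}\rho\le\frac78V_t^2+\frac37\frac{a^2}{\bar a}\ell V_x^2,\qquad
\frac{|\rho_xaV_xV|}\rho\le\frac78aV_x^2+\frac37\frac a{\bar a}\ell V^2,
\]
and $|VV_t|\le\frac1{20}V^2+5V_t^2$. If $\theta=0$, then $\ell=0$. Otherwise $a=\bar a+o(1)$ and $\Pi=(\frac12\bar a+o(1))V_x^2$. Because $\frac37+\frac1{20}<\frac12$, in both cases we obtain for large $t$
\begin{align*}
E'+\int\rho\big(\tfrac18+\tfrac12\ell\big)V_t^2&\le CE/t+\int\rho FV_t,\\
(J-16E)'+\tfrac18\int\rho aV_x^2&\le\int\rho(1+5\ell)V_t^2+\int\rho FV .
\end{align*}
These imply \eqref{en1} and $E'\le CE/t+2\|F\|_\rho^2$. By \eqref{en1}, $\int_{t/2}^tE$ is bounded by the right side of \eqref{en2}. Integrate the inequality for $E'$ from $s$ to $t$ and average over $s\in[t/2,t]$ to get \eqref{en2}.
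\end{proof}

Derivatives of the remainder are controlled along characteristics, by the Riccati equations of Lax \cite{La}.

\begin{lemma}\label{grad}
Let $X^*$ be $X_M^{\bc}$ or $v_\pm x$, and put $\Gamma=|v_x-v_x^*|+|u_x-u_x^*|+|v-v^*|$. There are $\eta_0,T_0>0$ with the following property. If $t\ge t_0\ge T_0$ and $|v_x|+|u_x|\le\eta_0$ on
\[
\mathcal T=\{(y,s):\ t_0\le s\le t,\ |y-x|\le b_1(t-s)\},
\]
then
\[
\Gamma(x,t)\le Ce^{-(t-t_0)/4}\sup_{\mathcal T\cap\{s=t_0\}}\Gamma+C\sup_{\mathcal T}\big(|v-v^*|+|\partial_x\cN[X^*]|\big).
\]
The constants depend only on $X^*$ and on the interval containing the values of $v$.
\end{lemma}

\begin{proof}
Let $p_\pm=u_x\mp bv_x$. Integrate \eqref{riem} along a characteristic and differentiate with respect to its initial point. This is legitimate for $C^1$ solutions and gives $D_\pm p_\pm=-u_x\mp b_xp_\pm$. Since $D_\pm v=p_\mp$ and $2u_x=p_++p_-$,
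\[
D_\pm\big(p_\pm+\tfrac12v\big)=-\tfrac12p_\pm\mp b'(v)v_xp_\pm .
\]
The starred quantities satisfy the same identity, with $b(v^*)$ in place of $b(v)$ and the source $\partial_x\cN[X^*]$. Also $|v_x^*|+|u_x^*|\le Ct^{-1/2}$. Hence $y_\pm=p_\pm-p_\pm^*+\frac12(v-v^*)$ satisfies
\[
|D_\pm y_\pm+\tfrac12y_\pm|\le C(\eta_0+T_0^{-\frac12})\max|y_\pm|+C|v-v^*|+|\partial_x\cN[X^*]| .
\]
Choose $\eta_0$ and $T_0$ so that the first coefficient is at most $\frac14$, and apply Gronwall's inequality on $\mathcal T$.
\end{proof}

\begin{proposition}\label{just}
There is a unique $\bc$ for which \eqref{expansion} holds. Moreover, for large $t$,
\begin{gather}
\int\big(|\tilde X-X_0^{\bc}|^2+|\nabla(\tilde X-X_0^{\bc})|^2\big)\omega^{\frac32}dx\le C,\label{w32}\\
\|\tilde X-X_M^{\bc}\|_\omega+t^{\frac12}\|\nabla(\tilde X-X_M^{\bc})\|_\omega\le C_Mt^{-\alpha}\quad\text{if }\tfrac14\le\alpha\le M-1 .\label{walpha}
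\end{gather}
For each $\sigma>0$ there are $c,C>0$ such that
\begin{equation}\label{far}
|v-v_\pm|+|u|+|v_x|+|u_x|\le Ce^{-ct}\qquad\text{for }\pm x\ge\sigma t .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Convergence.} Take $M=0$. By \eqref{res0}, $\|F\|_\rho\le Ct^{-5/4}$ for all three weights. With $\theta=0$, \eqref{en1} shows that $J$ is bounded, and \eqref{en2} gives $E\le C/t$. The inequality
\begin{equation}\label{GN}
\|f\|_{L^\infty}\le C\|f\|_{L^2}^{2/3}\|f_x\|_{L^\infty}^{1/3}
\end{equation}
now yields $\|\nabla V\|_{L^\infty}\le Ct^{-1/3}$. So Lemma \ref{energy} applies with $\theta>0$, and for every choice of $X_M^{\bc}$ with the given $c_0$,
\begin{equation}\label{aclose}
\|a-\bar a\|_{L^\infty}\le Ct^{-\frac13}.
\end{equation}
Taking $\theta=\frac32$ in \eqref{en1} gives \eqref{w32}.

\emph{Step 2. Improvement of the rate.} Suppose that for some $\bc$, some $\alpha\ge\frac14$ and some $M\ge\alpha+1$ we have
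\begin{equation}\label{ind}
\|V\|_\omega=O(t^{-\alpha}).
\end{equation}
This property does not depend on the choice of $M\ge\alpha+1$. It holds for $\alpha=\frac14$ by \eqref{w32}. For $\theta=1$ we have $\|f\|_\rho=t^{1/4}\|f\|_\omega$, and $\|tF\|_\omega\le Ct^{-M}$. By \eqref{en2}, the function $e(t)=t^{2\alpha+1/2}E(t)$ satisfies $e(t)\le C+Ct^{-1}e(t/2)$, so it is bounded. Thus
\begin{equation}\label{smooth}
\|\nabla V\|_\omega=O(t^{-\alpha-\frac12}),\qquad \|V\|_1=O(t^{-\alpha}).
\end{equation}
By \eqref{Veq}, the function $\mathcal V=V+V_t$ solves
\[
(\partial_\tau+\cL)\mathcal V=\partial_\xi\big((a-\bar a)V_\xi\big)-\partial_\xi\bar a\partial_\xi V_t+tF .
\]
By Lemma \ref{spec}(c), \eqref{aclose} and \eqref{smooth}, the right side is $O(t^{-\alpha-1/3})$ in $\cH^{-2}$. For the finitely many $n\ge1$ with $\lambda_n<\alpha+\frac14$, integration from $\tau=\infty$ gives
\[
\langle\mathcal V,\phi_n\rangle=d_nt^{-\lambda_n}+O(t^{-\alpha-\frac13}),
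\]
and $d_n=0$ if $\lambda_n<\alpha$. By Duhamel's formula, the projection of $\mathcal V$ on the remaining modes is $O(t^{-\alpha-1/4})$ in $\cH^{-2}$. Replace $c_n$ by $c_n+d_n$ for $\alpha\le\lambda_n<\alpha+\frac14$. By Lemma \ref{constr} and \eqref{smooth}, the new remainder satisfies
\[
\|V\|_{-2}=O(t^{-\alpha-\frac14}),\qquad\|V\|_1=O(t^{-\alpha}).
\]
Since $\|V\|_\omega\le\|V\|_1^{2/3}\|V\|_{-2}^{1/3}$, we obtain \eqref{ind} with $\alpha+\frac1{12}$ in place of $\alpha$.

We iterate this step. Each $c_n$ is modified only finitely often, and the modifications made after stage $\alpha$ change any $X_M^{\bc}$ by $O(t^{-\alpha})$ in $\cG$. The limiting sequence therefore satisfies \eqref{ind} and \eqref{smooth} for every $\alpha$. This is \eqref{walpha}.

\emph{Step 3. Pointwise bounds.} By \eqref{walpha} and \eqref{GN}, the functions $X-X_{M'}^{\bc}$ and $\nabla(X-X_{M'}^{\bc})$ decay uniformly faster than any prescribed power of $t$, once $M'$ is large. By (H2) and Lemma \ref{grad} with $t_0=t/2$, so do $v_x-v_x^*$ and $u_x-u_x^*$. Discarding the terms with $M<\mu\le M'$ gives \eqref{expansion}. Uniqueness of $\bc$ follows from Lemma \ref{constr}, by considering the first index at which two sequences differ.

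Finally, $\omega\ge e^{c\sigma^2t}$ for $|x|\ge\sigma t$. So \eqref{w32} and \eqref{GN} on half-lines give \eqref{far} for $v-v_\pm$ and $u$. For the derivatives, apply Lemma \ref{grad} with $X^*=v_\pm x$ and $t_0=(1-\delta)t$, where $\delta>0$ is so small that $\mathcal T$ lies in $\{\pm y\ge\sigma s/2\}$.
\end{proof}

Step 1 uses only the boundedness of the gradient. It shows that the decay required in (H2) is automatic when $(v_x,u_x)$ is bounded and uniformly continuous. The same estimates also produce regular solutions.

\begin{lemma}\label{exist}
For any $P$ and $v_\pm$ there are $T,\epsilon>0$ with the following property. If $V_0\in C_c^2(\R)$, $V_1\in C_c^1(\R)$ and
\[
\|V_0\|_{H^1}+\|V_1\|_{L^2}+\|V_0''\|_{L^\infty}+\|V_1'\|_{L^\infty}\le\epsilon,
\]
then the solution with data $(\bar v,\bar u)(\cdot,T)+(V_0',V_1)$ is global and regular.
\end{lemma}

\begin{proof}
Place the initial time at $t=T$. A local $C^1$ solution exists, and it continues as long as $v$ stays in a compact subset of $(0,\infty)$ and the gradient stays bounded \cite{LY}. Take $X^*=\sqrt t\,\Theta$, $V=X-X^*$ and $\theta=0$. No cutoff is needed for this weight. As long as $\frac12\min v_\pm\le v\le2\max v_\pm$ and $|v_x|+|u_x|\le\eta_0$, \eqref{en1} gives $J^{1/2}\le C(\epsilon+T^{-1/4})$. Then \eqref{GN} and Lemma \ref{grad} give
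\[
|v-\bar v|+|v_x|+|u_x|\le C(\epsilon+T^{-\frac14})^{\frac23}.
\]
For large $T$ and small $\epsilon$ this improves both assumptions, so the solution is global. By \eqref{en2} and \eqref{GN}, $v-\bar v\to0$ uniformly, and Lemma \ref{grad} gives (H2).
\end{proof}

\section{Carleman estimate and Laplace transform method}\label{sec4}

Consider two regular solutions with the same sequence $\bc$, and choose $b_0,b_1$ to serve for both. The difference $W=X^1-X^2$ is $C^2$, has bounded second derivatives, and solves \eqref{Weq} with
\[
a=-\int_0^1P'\big(v^2+s(v^1-v^2)\big)\,ds,\qquad b_0^2\le a\le b_1^2,\qquad|\nabla a|\le C .
\]
Put $\tilde a=a-\bar a(\xi)$ and $a_\pm=-P'(v_\pm)$. In \eqref{XM}, the function $t^{1/2}(\partial_xX_M^{\bc}-\bar v)$ and its $\tau$ derivative are bounded in $\cG$. Hence \eqref{expansion} with $M=2$ gives, for large $t$,
\begin{equation}\label{A1}
(1+|\xi|)(|\tilde a|+|\tilde a_\xi|)+|\tilde a_\tau|\le Ct^{-\frac12}\qquad\text{for }|x|\le t .
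\end{equation}
By \eqref{far} and \eqref{outer}, for each $\sigma>0$ and $m\ge0$,
\begin{gather}
|a-a_\pm|+|\nabla a|+|\nabla W|\le Ce^{-ct}\qquad\text{for }\pm x\ge\sigma t,\label{A2}\\
|\nabla W|\le C_me^{t-m(|x|-b_1t)}\qquad\text{on }\R\times[0,\infty).\label{A3}
\end{gather}
By \eqref{w32} and \eqref{walpha}, for every $m$ and large $t$,
\begin{equation}\label{A4}
\int_{|x|\le t}(W^2+|\nabla W|^2)\,\omega^{\frac32}dx\le C,\qquad
\int_{|x|\le t}(W^2+|\nabla W|^2)\,\omega\,dx\le C_mt^{-m}.
\end{equation}
We shall deduce that $\nabla W\equiv0$.

\subsection{Exponential decay}
Let $\psi=\frac12\log\omega$, so that $\psi'=\xi/(4\bar a)$. For parameters $\epsilon,T>0$ put $N=\epsilon T$, and define $h(\tau)$ for $t\ge T$ by $h(\log T)=0$ and
\[
h'=N\big(2-(T/t)^{\frac12}\big),\qquad\text{so that}\qquad h''=\tfrac12N(T/t)^{\frac12},\qquad (t/T)^N\le e^h\le(t/T)^{2N}.
\]

\begin{lemma}\label{carl}
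There are $\sigma,\epsilon_0\in(0,1)$ and $T_1>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $T\ge\max(T_1,1/\epsilon)$. Then every $\Phi\in C^2$ with compact support in $\{t\ge T,\ |x|\le\sigma t\}$ satisfies
\begin{equation}\label{carleman}
\iint h''e^{2h}\omega\,\Phi^2\,d\xi d\tau\le4\iint e^{2h}\omega\,(tL\Phi)^2\,d\xi d\tau .
\end{equation}
\end{lemma}

\begin{proof}
All integrals are in $d\xi d\tau$, and all constants are independent of $\sigma,\epsilon,T$. Put
\[
w=e^{h+\psi}\Phi,\quad f=e^{h+\psi}tL\Phi,\quad q=Y(h+\psi)=h'-\frac{\xi^2}{8\bar a},\quad\beta=\frac{2q}t .
\]
We have $tL=t^{-1}(Y^2-Y)+Y-\partial_\xi a\partial_\xi$. Conjugation replaces $Y$ by $Y-q$ and $\partial_\xi$ by $\partial_\xi-\psi'$. This gives $f=Sw+Aw+Rw$, where
\begin{align*}
Sw&=t^{-1}Y^2w-(aw_\xi)_\xi+Qw,\qquad Q=\frac{\xi^2}{16\bar a}+\frac14-h'+\frac{q^2}t,\\
Aw&=w_\tau-\beta Yw,\\
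Rw&=2\tilde a\psi'w_\xi+\big((\tilde a\psi')_\xi-\tilde a\psi'^2\big)w+t^{-1}\big((q-Yq)w-Yw\big).
\end{align*}
Set $\nu=N+\xi^2$ and $k=\nu/t+t^{-1/2}$. On the support of $w$ we have $k\le\epsilon+\sigma^2+T^{-1/2}$, which we take small. There, by \eqref{A1} and $N\ge1$,
\begin{equation}\label{sym}
\begin{gathered}
|q|+|Yq|+|Q|+|YQ|\le C\nu,\qquad Q\ge c\nu-CN,\qquad|Q_\tau+h''|\le Ck\nu,\\
|\beta|+|Y\beta|+|a_\tau|+|k_\xi|+|Yk|\le Ck,\qquad|\beta_\xi|\le C|\xi|/t,\qquad|Ya|\le C .
\end{gathered}
\end{equation}
In particular $|\beta|\le\frac12$. Since $Aw=(1-\beta)Yw+\frac12\xi w_\xi$ and $w_\tau=Yw+\frac12\xi w_\xi$,
\begin{equation}\label{Yw}
t^{-1}(Yw)^2\le8T^{-1}(Aw)^2+2kw_\xi^2,\qquad t^{-1}w_\tau^2\le2t^{-1}(Yw)^2+kw_\xi^2 .
\end{equation}
Define
\[
\cF=\iint\big[(Sw)^2+(Aw)^2+h''w^2\big],\qquad\cE=\iint\big[k(w_\xi^2+\nu w^2)+t^{-1}(Yw)^2\big].
\]

\emph{The cross term.} We integrate by parts, using
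\[
\iint Yg=\tfrac12\iint g,\qquad[Y,\partial_\tau]=0,\qquad\partial_\xi Y=Y\partial_\xi-\tfrac12\partial_\xi .
\]
The six products in $\iint Sw\,Aw$ are, up to sign,
\begin{align*}
\iint t^{-1}Y^2w\,w_\tau&=\iint t^{-1}\big[\tfrac32w_\tau Yw-\tfrac12(Yw)^2\big],\\
\iint t^{-1}\beta\,Y^2w\,Yw&=\iint\big[\tfrac14t^{-1}\beta-\tfrac12Y(t^{-1}\beta)\big](Yw)^2,\\
\iint(aw_\xi)_\xi w_\tau&=\tfrac12\iint a_\tau w_\xi^2,\\
\iint(aw_\xi)_\xi\beta Yw&=\iint\big[\tfrac14a\beta+\tfrac12Y(a\beta)\big]w_\xi^2-\iint a\beta_\xi w_\xi Yw,\\
\iint Q\beta\,wYw&=\iint\big[\tfrac14Q\beta-\tfrac12Y(Q\beta)\big]w^2,\\
\iint Qww_\tau&=\tfrac12\iint h''w^2-\tfrac12\iint(Q_\tau+h'')w^2 .
\end{align*}
By \eqref{sym} and \eqref{Yw}, every term on the right is $O(\cE)$, except $\frac12\iint h''w^2$. By \eqref{A1}, also $\iint(Rw)^2\le C\cE$. Expanding $\iint(Sw+Aw)^2$ therefore gives
\begin{equation}\label{cross}
\cF\le2\iint f^2+C\cE .
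\end{equation}

\emph{The error term.} Multiply $Sw$ by $kw$ and integrate by parts. By \eqref{sym},
\[
\iint k(w_\xi^2+\nu w^2)\le C\iint k\big[|w||Sw|+Nw^2+t^{-1}(Yw)^2\big].
\]
Combining this with \eqref{Yw} and the smallness of $k$, we obtain
\[
\cE\le C\iint k\big[|w||Sw|+Nw^2\big]+CT^{-1}\cF .
\]
Now $k/\nu\le2T^{-1/2}$, $N^2/t\le2\epsilon h''$ and $Nt^{-1/2}=2T^{-1/2}h''$. Hence, for any $\delta>0$,
\[
k|w||Sw|\le\delta k\nu w^2+C_\delta T^{-\frac12}(Sw)^2,\qquad
kN\le\delta k\nu+C_\delta(\epsilon+T^{-\frac12})h'' .
\]
With $\delta$ small this gives $\cE\le C(\epsilon+T^{-1/2})\cF$. For small $\epsilon_0$ and large $T_1$, \eqref{cross} then yields $\cF\le4\iint f^2$.
\end{proof}

\begin{lemma}\label{expo}
There is $\kappa\in(0,\frac12)$ such that $\|\nabla W(t)\|_{L^\infty}\le Ce^{-\kappa t}$.
\end{lemma}

\begin{proof}
Fix $\sigma$ as in Lemma \ref{carl}, and $c_*>0$ such that $\omega^{1/2}\ge e^{c_*t}$ for $|x|\ge\sigma t/2$. Fix $\epsilon\le\epsilon_0$ with $4\epsilon<c_*$. Apply \eqref{carleman} to $\Phi=\chi W$, where $\chi$ has uniformly bounded derivatives, equals $1$ on $\{2T\le t\le T',\ |x|\le\sigma t/2\}$, and is supported in $\{T\le t\le2T',\ |x|\le\sigma t\}$. Since $LW=0$ and $d\xi d\tau=t^{-3/2}dxdt$, the right side is at most
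\[
C\iint_{\operatorname{supp}\nabla\chi}t^{\frac12}e^{2h}\omega\,(W^2+|\nabla W|^2)\,dxdt .
\]
We estimate this by \eqref{A4}. The region $T'\le t\le2T'$ contributes $o(1)$ as $T'\to\infty$, because $e^{2h}$ grows only polynomially. The region $|x|\ge\sigma t/2$ contributes at most $C$, because there $e^{2h}\omega\le e^{(4\epsilon-c_*)t}\omega^{3/2}$. The region $T\le t\le2T$ contributes at most $CT^{3/2}16^N$. On the other hand, $h''e^{2h}\ge\frac18\,64^N$ for $8T\le t\le16T$. Thus, for all large $T$,
\[
\int_{8T}^{16T}\int_{|x|\le\sigma t/2}W^2\,dxdt\le CT^3\,4^{-\epsilon T}.
\]
Interpolation on unit discs with the bound on $\nabla^2W$ proves the lemma for $|x|\le\sigma t/4$. For the other $x$, use \eqref{A2}.
\end{proof}

\subsection{Decay faster than every exponential}
For an open convex set $\Omega\subset\R^2$, let $\cA(\Omega)$ be the space of functions $f(x,t)$ such that $e^{-pt-qx}f\in L^2(\R^2)$ for all $(p,q)\in\Omega$. For such $f$ the Laplace transform
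\[
\hat f(\zeta)=\iint e^{-\zeta_0t-\zeta_1x}f\,dxdt
\]
is holomorphic in the tube $\Omega+i\R^2$. Its $L^2$ norms on the planes $\operatorname{Re}\zeta=(p,q)$ are locally bounded in $(p,q)$. Conversely, every holomorphic function on the tube with this bound is the transform of a function in $\cA(\Omega)$. This is the Paley--Wiener theorem for tubes \cite[Chapter III, Theorem 2.3]{SW}, applied on relatively compact convex subsets of $\Omega$.

The next lemma replaces the continuation around the branch point described in the introduction. Let
\[
\cD=\begin{pmatrix}\partial_t+\partial_x&\frac12\\[2pt]\frac12&\partial_t-\partial_x\end{pmatrix}.
\]

\begin{lemma}\label{tube}
Let $0<\sigma<1\le b_1$, $\delta>0$ and $0<\gamma<\frac12\sqrt{1-\sigma^2}$. Put
\[
\Omega=\{(p,q):\ p+\sigma q>\gamma\},\qquad\Omega_K=\{(p,q)\in\Omega:\ p+b_1q>K\}.
\]
Suppose that $\Psi\in C^1(\R^2;\R^2)$ belongs to $\cA(\Omega_K)$ for some $K\in\R$, and that
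\[
|\cD\Psi|\le Ce^{-\delta t}|\Psi|+g\qquad\text{with }g\in\cA(\Omega).
\]
Then $\Psi\in\cA(\Omega)$.
\end{lemma}

\begin{proof}
It suffices to prove that $\Psi\in\cA(\Omega_{K-\delta})$ and to iterate. If $(p,q)\in\Omega_{K-\delta}$, then $(p+\delta,q)\in\Omega_K$. Hence $G=\cD\Psi$ belongs to $\cA(\Omega_{K-\delta})$. In the tube over $\Omega_K$,
\begin{equation}\label{div}
\Delta\hat\Psi=B,\qquad\Delta=\zeta_0^2-\zeta_1^2-\tfrac14,\qquad
B=\begin{pmatrix}\zeta_0-\zeta_1&-\frac12\\[2pt]-\frac12&\zeta_0+\zeta_1\end{pmatrix}\hat G,
\end{equation}
and $B$ is holomorphic in the larger tube over $\Omega_{K-\delta}$.

\emph{Continuation.} The curve $\Delta=0$ is parametrized by $\zeta=\frac12(\cosh z,\sinh z)$, $z=\eta+i\vartheta\in\mathbb C/2\pi i\mathbb Z$. On it,
\begin{equation}\label{amoeba}
\operatorname{Re}\zeta=\tfrac12\cos\vartheta\,(\cosh\eta,\sinh\eta).
\end{equation}
For $K'\in\R$, let $\Sigma_{K'}$ be the open set of $z$ for which this point lies in $\Omega_{K'}$. We claim that $\Sigma_{K'}$ is nonempty and connected.

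Since $\gamma>0$, we have $\cos\vartheta>0$ on $\Sigma_{K'}$. The map \eqref{amoeba} is a homeomorphism from each half-strip $0\le\pm\vartheta<\pi/2$ onto
\[
\big\{(p,q):\ |q|<p\le\sqrt{q^2+1/4}\big\}.
\]
Increasing $p$ at fixed $q$ keeps a point in $\Omega_{K'}$. So every point of $\Sigma_{K'}$ is joined within $\Sigma_{K'}$ to the axis $\vartheta=0$. On that axis the condition $p+\sigma q>\gamma$ always holds, because
\[
\tfrac12(\cosh\eta+\sigma\sinh\eta)\ge\tfrac12\sqrt{1-\sigma^2}>\gamma .
\]
The other condition defines a nonempty interval, because $\cosh\eta+b_1\sinh\eta$ is increasing and tends to $+\infty$. This proves the claim.

By \eqref{div}, $B$ vanishes on $\Sigma_K$. By the identity theorem it vanishes on $\Sigma_{K-\delta}$. As $\nabla\Delta\ne0$ on the curve, $B/\Delta$ is holomorphic in the tube over $\Omega_{K-\delta}$, and it extends $\hat\Psi$.

\emph{Division.} Let $\operatorname{Re}\zeta$ range over a compact subset of $\Omega_{K-\delta}$, and fix a small $r>0$. Write $\Delta=(\zeta_0-z_1)(\zeta_0+z_1)$, where $z_1^2=\zeta_1^2+\frac14$. The mean of $\log|\Delta|$ over the circle $(\zeta_0+re^{is},\zeta_1)$, $0\le s\le2\pi$, equals
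\[
\sum_\pm\log\max(r,|\zeta_0\pm z_1|)\ge\log\big(c_r(1+|\zeta|)\big).
\]
The logarithm of the modulus of each component of $B/\Delta$ is subharmonic in $\zeta_0$. Also $|B|\le C(1+|\zeta|)|\hat G|$. Jensen's inequality therefore gives
\[
|(B/\Delta)(\zeta)|\le C_r\int_0^{2\pi}|\hat G(\zeta_0+re^{is},\zeta_1)|\,ds .
\]
By Minkowski's inequality, the $L^2$ norms of $B/\Delta$ on the planes $\operatorname{Re}\zeta=(p,q)$ are locally bounded in $\Omega_{K-\delta}$. Thus $B/\Delta$ is the transform of a function in $\cA(\Omega_{K-\delta})$, and this function is $\Psi$ by uniqueness.
\end{proof}

To apply the lemma, put $b=\sqrt a$ and $U_\pm=e^{t/2}(W_t\mp bW_x)$. Equation \eqref{Weq} gives, for $U=(U_+,U_-)$,
\begin{equation}\label{Usys}
(\partial_t\pm b\partial_x)U_\pm+\tfrac12U_\mp=O(|\nabla b|)\,|U| .
\end{equation}

\begin{lemma}\label{super}
For all $\sigma_0>0$ and $m>0$, one has $|\nabla W|\le Ce^{-mt}$ for $|x|\ge\sigma_0t$.
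\end{lemma}

\begin{proof}
By reflection it suffices to treat $x>0$. After rescaling $x$ we may assume that $a_+=1$, and then still $b_1\ge1$. Put $\gamma=\frac12-\kappa$, with $\kappa$ from Lemma \ref{expo}. Choose $0<\sigma<\min(1,\sigma_0/3)$ so small that $\gamma<\frac12\sqrt{1-\sigma^2}$.

We first straighten the characteristics, since treating $b-1$ as a perturbation would lose a derivative. By \eqref{A2}, cutting off $b-1$ gives a function $\tilde b\in C^1(\R^2)$, bounded below by a positive constant, such that
\[
\tilde b=b\ \text{ for }t\ge2,\ x\ge\sigma t/2,\qquad|\tilde b-1|+|\nabla\tilde b|\le Ce^{-\delta|t|}\ \text{ on }\R^2,
\]
for some $\delta>0$. Let $x_\pm(s)$ solve $\dot x_\pm=\pm\tilde b(x_\pm,s)$ with $x_\pm(t)=x$, and define
\[
\alpha_\pm(x,t)=\lim_{s\to\infty}(x_\pm(s)\mp s).
\]
These functions are $C^1$, and
\[
\alpha_\pm=x\mp t+O(1),\qquad
\partial_x\alpha_\pm=\exp\Big(\pm\int_t^\infty\tilde b_x(x_\pm(s),s)\,ds\Big),\qquad
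\partial_t\alpha_\pm=\mp\tilde b\,\partial_x\alpha_\pm .
\]
Define $(x',t')$ by $x'\mp t'=\alpha_\pm$. The map $(x,t)\mapsto(x',t')$ has Jacobian between positive constants and stays at bounded distance from the identity. It is therefore a proper local diffeomorphism of $\R^2$, hence a global one. Moreover,
\[
\partial_t\pm\tilde b\partial_x=\tilde b\,(\partial_x\alpha_\mp)(\partial_{t'}\pm\partial_{x'}),\qquad
\tilde b\,\partial_x\alpha_\mp=1+O(e^{-\delta t})\quad(t\ge0).
\]
We use the new coordinates and drop the primes. For $T$ large, \eqref{Usys}, Lemma \ref{expo} and \eqref{A3} give, on $\{t\ge T,\ x\ge\sigma t\}$ and for every $m\ge0$,
\begin{equation}\label{Ubd}
|\cD U|\le Ce^{-\delta t}|U|,\qquad|U|\le Ce^{\gamma t},\qquad|U|\le C_me^{2t-m(x-b_1t)}.
\end{equation}

Let $\Psi=\chi(t-T)\chi(x-\sigma t)U$, where $\chi$ is smooth, vanishes on $(-\infty,0]$, and equals $1$ on $[1,\infty)$. Using the second bound in \eqref{Ubd} for $x\le b_1t$ and the third for $x\ge b_1t$, we see that $\Psi\in\cA(\Omega_2)$. The terms of $\cD\Psi$ with a derivative on a cutoff are supported in the strips $T\le t\le T+1$ and $0\le x-\sigma t\le1$. They belong to $\cA(\Omega)$, by the third and the second bound respectively. Lemma \ref{tube} gives $\Psi\in\cA(\Omega)$. Taking $(p,q)=(1+\sigma m,-m)$, we obtain
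\[
e^{m(x-\sigma t)-t}\,\Psi\in L^2(\R^2)\qquad\text{for every }m .
\]
So $e^{mt}U$ is square integrable on $\{x\ge2\sigma t,\ t\ge T'\}$ for some $T'$ and every $m$. Return to the original coordinates and interpolate on unit discs with the bound on $\nabla^2W$. This proves the assertion for $x\ge3\sigma t$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Part (i) is contained in Proposition \ref{just}. For part (ii), put $\sigma=b_0/6$ and consider a point $(x,t)$ with $|x|\le\sigma t$. Dividing \eqref{Usys} by $b$ gives
\[
|(\partial_x\pm b^{-1}\partial_t)U_\pm|\le C|U| .
\]
We regard this as an evolution in $x$ on the triangle
\[
\{(y,s):\ x\le y\le2\sigma t,\ |s-t|\le(y-x)/b_0\}.
\]
On its base $y=2\sigma t$ we have $|s-t|\le t/2$, and hence $y\ge\sigma s$. Gronwall's inequality along the characteristics and Lemma \ref{super} give
\[
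|U(x,t)|\le e^{Ct}\sup_{|s-t|\le t/2}|U(2\sigma t,s)|\le C_me^{-mt}\qquad\text{for every }m .
\]
Together with Lemma \ref{super}, this shows that $\|U(t)\|_{L^\infty}\le C_me^{-mt}$ for every $m$. Finally, integrating \eqref{Usys} backward in time yields, for every $t_0\ge0$,
\[
\|U(t_0)\|_{L^\infty}\le e^{C(t-t_0)}\|U(t)\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\]
Thus $W_x=v^1-v^2$ and $W_t=u^1-u^2$ vanish identically.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By Theorem \ref{main}(ii) the two sequences differ. Let $n$ be the first index at which they do, and put $d=c_n^1-c_n^2$. By Lemma \ref{constr}, the partial sums with $M=\lambda_n$ differ by exactly $d\,t^{-\lambda_n}\phi_n(\xi)$. Now \eqref{mode} follows from \eqref{expansion} and the identity $(\bar a\phi_n')'=-\lambda_n\phi_n-\frac12\xi\phi_n'$. At fixed $x_0$ we have $\xi\to0$. The numbers $\phi_n'(0)$ and $\lambda_n\phi_n(0)$ cannot both vanish, by ODE uniqueness if $n\ge1$, and because $\phi_0'>0$ if $n=0$. This proves \eqref{particle}.
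\end{proof}

\begin{remark}\label{finite}
For every $P$, $v_\pm$ and $n$, there are distinct regular solutions with the same $c_0,\dots,c_n$. In Lemma \ref{exist}, take $V_1=0$ and $V_0=\sum_{j=0}^{n+1}s_jg_j$. Here the $g_j\in C_c^2(\R)$ are small and linearly independent, and $s$ lies on the unit sphere of $\R^{n+2}$. The bound for $X-X_M^{\bc}$ in \eqref{expansion} depends only on the constants $C_m$ in (H1), the range of $v$, and the bound on the gradient. So it is uniform in $s$. Choose $\xi_j$ with $\phi_j(\xi_j)\ne0$ and put $\bc'=(c_0,\dots,c_{j-1},0,\dots)$. Then, uniformly in $s$,
\[
c_j\,\phi_j(\xi_j)=\lim_{t\to\infty}t^{\lambda_j}\big(X-X_{\lambda_j}^{\bc'}\big)(\xi_j\sqrt t,t).
\]
By induction on $j$ and continuous dependence on the data, each $c_j$ is continuous in $s$. The Borsuk--Ulam theorem gives a pair $\pm s$ with the same $c_0,\dots,c_n$.
\end{remark}

\begin{remark}\label{sharp}
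Let $0<\theta<1$, $v_\pm=1$, and $P'=-1$ near $v=1$. Let $A\not\equiv0$ be a real even function of Gevrey order less than $1/\theta$, supported in $\frac18\le|k|\le\frac14$. For small $\epsilon$,
\[
X=x+\epsilon\int_\R\exp\Big(ikx+\Big(\sqrt{\tfrac14-k^2}-\tfrac12\Big)t\Big)A(k)\,dk
\]
is the position of a solution which satisfies (H2), and $(v_0-1,u_0)=O(e^{-|x|^\theta})$. This solution converges exponentially to the constant state, so both have the expansion with $\bc=0$. Hence (H1) cannot be replaced by such a decay condition in Theorem \ref{main}(ii).
\end{remark}

\begin{thebibliography}{99}

\bibitem{DP} C. J. van Duyn and L. A. Peletier, A class of similarity solutions of the nonlinear diffusion equation, Nonlinear Anal. 1 (1977), 223--233.

\bibitem{ES} T. Eiter and S. Schindler, Time-asymptotic self-similarity of the damped compressible Euler equations in parabolic scaling variables, arXiv:2507.03688.

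\bibitem{EF} L. Escauriaza and F. J. Fern\'andez, Unique continuation for parabolic operators, Ark. Mat. 41 (2003), 35--60.

\bibitem{FoS} C. Foias and J.-C. Saut, Linearization and normal form of the Navier--Stokes equations with potential forces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 1--47.

\bibitem{FS} T. Fujimura and M. Sobajima, Asymptotic behavior of solutions to the one-dimensional $p$-system with time-dependent non-smooth damping, arXiv:2611.25782.

\bibitem{GR} Th. Gallay and G. Raugel, Scaling variables and asymptotic expansions in damped wave equations, J. Differential Equations 150 (1998), 42--97.

\bibitem{GHJW} S. Geng, F. Huang, G. Jin and X. Wu, The time asymptotic expansion for the compressible Euler equations with time-dependent damping, Nonlinearity 36 (2023), 5075--5096.

\bibitem{Ho} L. H\"ormander, Lower bounds at infinity for solutions of differential equations with constant coefficients, Israel J. Math. 16 (1973), 103--116.

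\bibitem{HL} L. Hsiao and T.-P. Liu, Convergence to nonlinear diffusion waves for solutions of a system of hyperbolic conservation laws with damping, Comm. Math. Phys. 143 (1992), 599--605.

\bibitem{HW} F. Huang and X. Wu, The time asymptotic expansion for the compressible Euler equations with damping, arXiv:2210.13157.

\bibitem{KaT} T. Kawakami and H. Takeda, Higher order asymptotic expansions to the solutions for a nonlinear damped wave equation, arXiv:1604.04100.

\bibitem{KoT} H. Koch and D. Tataru, Carleman estimates and unique continuation for second order parabolic equations with nonsmooth coefficients, Comm. Partial Differential Equations 34 (2009), 305--366.

\bibitem{La} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964), 611--613.

\bibitem{LY} T.-T. Li and W.-C. Yu, Boundary Value Problems for Quasilinear Hyperbolic Systems, Duke University Mathematics Series V, 1985.

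\bibitem{Li} W. Littman, Decay at infinity of solutions to partial differential equations with constant coefficients, Trans. Amer. Math. Soc. 123 (1966), 449--459.

\bibitem{Me} M. Mei, Best asymptotic profile for hyperbolic $p$-system with damping, SIAM J. Math. Anal. 42 (2010), 1--23.

\bibitem{Ni} K. Nishihara, Convergence rates to nonlinear diffusion waves for solutions of system of hyperbolic conservation laws with damping, J. Differential Equations 131 (1996), 171--188.

\bibitem{NWY} K. Nishihara, W. Wang and T. Yang, $L_p$-convergence rate to nonlinear diffusion waves for $p$-system with damping, J. Differential Equations 161 (2000), 191--218.

\bibitem{Po} C.-C. Poon, Unique continuation for parabolic equations, Comm. Partial Differential Equations 21 (1996), 521--539.

\bibitem{SW} E. M. Stein and G. Weiss, Introduction to Fourier Analysis on Euclidean Spaces, Princeton University Press, 1971.

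\bibitem{TY} G. Todorova and B. Yordanov, Critical exponent for a nonlinear wave equation with damping, J. Differential Equations 174 (2001), 464--489.

\bibitem{Zh} H. Zhao, Convergence to strong nonlinear diffusion waves for solutions of $p$-system with damping, J. Differential Equations 174 (2001), 200--236.

\end{thebibliography}

\end{document}
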